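\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Nash blow-ups of jet schemes in affine charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fernex and Docampo proved that the main component of a jet scheme of the
Nash blow-up of a variety is an open subset of the Nash blow-up of the main
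component of the jet scheme. We give a short proof of this theorem, and of its
version for arbitrary coherent sheaves, by observing that corresponding affine
charts on the two sides are spectra of the same subring of the function field.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Nash blow-up} $N(X) \to X$ replaces each point of a variety $X$ by
the limits of the tangent spaces at nearby smooth points. It was proposed as a
tool for resolving singularities by Semple \cite{Sem54} and by Nash. In
characteristic zero, its iterates resolve curves \cite{Nob75} and, when
combined with normalization, surfaces \cite{Spi90}. Both procedures can fail
from dimension four on \cite{CDLL24}.

The $n$-th jet scheme $J_n(X)$ has a distinguished irreducible component, the
\emph{main component} $J_n'(X)$, which is also obtained by taking limits from
the smooth locus. De Fernex and Docampo showed that the two constructions
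commute up to an open immersion.

\begin{theorem}[{\cite[Theorem~1.1]{dFD19}}]
\label{th:blowup}
For every variety $X$ and every $n \ge 0$, there is an open immersion
\[
J_n'(N(X)) \hookrightarrow N(J_n'(X))
\]
commuting with the natural maps of the two sides to $J_n'(X) \subset J_n(X)$.
\end{theorem}

They also proved a version in which the sheaf of differentials $\Omega_X$ is
replaced by any coherent sheaf $\cF$, and $N(X) = N(\Omega_X)$ by the
\emph{Nash transformation} $N(\cF)$. This covers the blow-up of every nonzero
ideal sheaf. To state it, put $\Delta_n = \Spec k[t]/(t^{n+1})$, where $k$ is
the ground field. Let $\gamma_n' \colon J_n'(X) \times \Delta_n \to X$ be the
restriction of the universal jet, and let $\rho_n' \colon J_n'(X) \times
\Delta_n \to J_n'(X)$ be the projection.

\begin{theorem}[{\cite[Theorem~1.2]{dFD19}}]
\label{th:transform}
Let $\cF$ be a coherent sheaf on a variety $X$, let $n \ge 0$, and set $\cF_n'
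= (\rho_n')_*(\gamma_n')^*\cF$. Then there is an open immersion
\[
\iota_n \colon J_n'(N(\cF)) \hookrightarrow N(\cF_n')
\]
commuting with the natural maps of the two sides to $J_n'(X)$.
\end{theorem}

The proof in \cite{dFD19} first constructs, by comparing functors of points, a
monomorphism from the jet scheme of one Grassmann bundle to another Grassmann
bundle. It then establishes a lifting property over Noetherian local domains,
and deduces from it that $\iota_n$ is an isomorphism on local rings. To reach
Theorem~\ref{th:blowup}, it invokes the computation of $\Omega_{J_n(X)}$ in
\cite[Theorem~B]{dFD20}. That computation has since been reproved by Chiu and
Narv\'aez Macarro \cite{CN20} and by Barajas and Duarte \cite{BD21}, but we know
of no other proof of the open immersion.

The purpose of this note is to replace all of these steps by a comparison of
generators. A standard chart of $N(\cF)$ is obtained by adjoining the
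coordinates $a_{ij}$ of the generators of $\cF$ with respect to a basis of its
generic fiber. Passing to the main component of the jet scheme adjoins their
Hasse--Schmidt derivatives $D_l(a_{ij})$. These derivatives are also the
coordinates of the generators of $\cF_n'$ with respect to a basis of its generic
fiber, so the resulting ring defines a chart of $N(\cF_n')$. For differentials,
the same assertion is the chain rule. The argument works in every
characteristic, and uses only the basic properties of jet schemes and
Grassmannians. It also identifies the image of $\iota_n$, as we explain in
Section~\ref{s:comp}.

The individual ingredients are known. The charts of a Nash transformation go
back at least to its description by minors in \cite{OZ91,Vil06}. The triangular
matrix underlying formula \eqref{eq:key} below appears in
\cite[Section~3]{dFD19}, where it is used, after the theorems are proved, to
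compute an ideal whose blow-up is $N(\cF_n')$. The chain rule that we need is
proved for polynomial rings in \cite[Section~2.1]{BD21}, and our derivation of
it amounts to one direction of \cite[Lemma~5.1]{dFD20}. Our contribution is the
observation that these formulas, applied to the rational functions $a_{ij}$,
already prove the theorems.

\section{Proofs}

Fix a field $k$ and an integer $n \ge 0$. A \emph{variety} is an integral
separated $k$-scheme of finite type with nonempty smooth locus.\footnote{The
last condition is automatic if $k$ is perfect or the scheme is geometrically
integral. It is implicit in \cite{dFD19}: the formula $\dim J_n'(X) = (n+1)\dim
X$ stated there is, for $n=1$, equivalent to it.} Differentials are taken over
$k$, and closures carry the reduced structure. Thus the closure of a
field-valued point $\Spec E \to \Spec A$ is the spectrum of the image of $A \to
E$.

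The jet scheme $J_n(X)$ represents the functor $Z \mapsto X(Z \times
\Delta_n)$. We use the following standard facts \cite{Voj07,EM09}. The
projection $J_n(X) \to X$ is affine and of finite type, and the preimage of an
open set $U$ is $J_n(U)$. The functor $J_n$ preserves closed immersions. Over
the smooth locus $X_{\mathrm{sm}}$ of a variety $X$, the projection is locally
trivial with fiber $\bA^{n \dim X}$. The main component $J_n'(X)$ is the closure
of $J_n(X_{\mathrm{sm}})$, and is therefore a variety of dimension $(n+1)\dim
X$.

Let $K$ and $L$ be the function fields of $X$ and $J_n'(X)$. The generic point
of $J_n'(X)$ is a jet centered at the generic point of $X$, that is, a
$k$-algebra homomorphism
\[
\gamma \colon K \to L[t]/(t^{n+1}), \qquad
\gamma(a) = \sum_{l=0}^n D_l(a)\,t^l .
\]
This formula defines the maps $D_l \colon K \to L$. From now on, the indices $l$
and $m$ range over $0,\dots,n$.

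\begin{lemma}
\label{l:jets}
If $B = k[b_1,\dots,b_q] \subset K$ has fraction field $K$, then $J_n'(\Spec B)$
is the spectrum of the ring $B_n' := k[D_l(b_j)]_{j,l} \subset L$.
\end{lemma}

\begin{proof}
Since $\Spec B$ and $X$ share a dense open set, $J_n'(\Spec B)$ is the closure of
the point $\gamma$. The $b_j$ embed $J_n(\Spec B)$ as a closed subscheme of
$J_n(\bA^q) = \bA^{(n+1)q}$, where $\gamma$ has coordinates $D_l(b_j)$.
\end{proof}

For a coherent sheaf $\cF$ of rank $r$ on $X$, let $\Gr(\cF,r)$ be the
$X$-scheme of locally free quotients of $\cF$ of rank $r$. Its generic fiber is a
single point $\eta = \Spec K$, and the Nash transformation $N(\cF)$ is the
closure of $\eta$. It is a variety mapping birationally to $X$.

\begin{lemma}
\label{l:charts}
Let $X = \Spec R$, and let $F$ be an $R$-module with generators $f_1,\dots,f_s$.
For each $I \subset \{1,\dots,s\}$ such that $(f_i)_{i \in I}$ is a basis of $F
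\otimes_R K$, write
\begin{equation}
\label{eq:coord}
f_j = \sum_{i \in I} a_{ij}\, f_i \quad\text{in } F \otimes_R K,
\qquad a_{ij} \in K, \quad 1 \le j \le s.
\end{equation}
Then the $X$-schemes $U_I := \Spec R[a_{ij}]_{i,j}$ form an open cover of $N(F)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $F$. The generators embed $\Gr(F,r)$ as a closed
subscheme of $\Gr(R^s,r)$. The latter is covered by the standard affine spaces
over $R$, one for each $r$-element subset $I$, on which the generators indexed by
$I$ form a basis of the universal quotient. Such a chart meets $N(F)$ exactly
when it contains $\eta$, that is, when $(f_i)_{i \in I}$ is a basis of $F
\otimes_R K$. In that case the coordinates of $\eta$ are the $a_{ij}$ with $j
\notin I$, and the other $a_{ij}$ are $0$ or $1$. So the closure of $\eta$ in the
chart is $U_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transform}]
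Both $J_n'(N(\cF))$ and $N(\cF_n')$ map birationally to $J_n'(X)$. It suffices to
cover the first by open sets admitting open immersions into the second over
$J_n'(X)$. Indeed, these immersions all represent the same birational map. As both
varieties are separated, the immersions glue to a morphism $\iota_n$, and their
inverses glue to an inverse of $\iota_n$ on the union of their images.

We may therefore assume that $X = \Spec R$ and that $\cF$ is given by a module
$F$, with the notation of Lemma~\ref{l:charts}. The open sets $J_n'(U_I)$ cover
$J_n'(N(F))$. Fix $I$. By Lemma~\ref{l:jets},
\begin{equation}
\label{eq:ring}
J_n'(U_I) = \Spec C, \qquad C := R_n'[D_l(a_{ij})]_{i,j,l} \subset L.
\end{equation}

The sheaf $\cF_n'$ is given by the module $F_n' = F \otimes_{R,\gamma}
R_n'[t]/(t^{n+1})$, which is generated over $R_n'$ by the elements $f_j^{(l)} :=
f_j \otimes t^{n-l}$. Its generic fiber is
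\[
F_n' \otimes_{R_n'} L = (F \otimes_R K) \otimes_{K,\gamma} L[t]/(t^{n+1}),
\]
and has the $f_i^{(m)}$ with $i \in I$ as an $L$-basis. Tensoring
\eqref{eq:coord} with $t^{n-l}$ gives $f_j^{(l)} = \sum_{i \in I} f_i \otimes
\gamma(a_{ij})\,t^{n-l}$, that is,
\begin{equation}
\label{eq:key}
f_j^{(l)} = \sum_{i \in I} \sum_{m \le l} D_{l-m}(a_{ij})\, f_i^{(m)}.
\end{equation}
The coefficients in these expressions are exactly the generators of $C$ over
$R_n'$ listed in \eqref{eq:ring}. By Lemma~\ref{l:charts}, applied to $F_n'$, the
$J_n'(X)$-scheme $\Spec C$ is an open subset of $N(F_n')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
By the same gluing argument, we may assume that $X = \Spec R$ with $R =
k[x_1,\dots,x_s]$, take $F = \Omega_R$ and $f_j = dx_j$, and show that each chart
\eqref{eq:ring} is an open subset of $N(\Omega_{R_n'})$ over $J_n'(X)$. Here $|I|
= \dim X$. By Lemma~\ref{l:jets}, the module $\Omega_{R_n'}$ is generated by the
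elements $f_j^{(l)} := d(D_l(x_j))$.

Applying $d \colon L \to \Omega_L$ to each coefficient is a $k$-derivation of
$L[t]/(t^{n+1})$. Composing it with $\gamma$, we obtain a $k$-derivation
\[
\partial \colon K \to \Omega_L \otimes_L L[t]/(t^{n+1}), \qquad
\partial(a) = \sum_{l=0}^n d(D_l(a))\,t^l,
\]
where $K$ acts on the target through $\gamma$. Since $\partial$ factors through
$\Omega_K$, relation \eqref{eq:coord} gives
\[
\partial(x_j) = \sum_{i \in I} \gamma(a_{ij})\,\partial(x_i).
\]
Comparing the coefficients of $t^l$, we find that \eqref{eq:key} holds in
$\Omega_L$. In particular, the $f_i^{(m)}$ with $i \in I$ span $\Omega_L$. They
form a basis, because their number is $(n+1)\dim X = \dim_L \Omega_L$. By
\eqref{eq:key} and Lemma~\ref{l:charts}, the chart of $N(\Omega_{R_n'})$ attached
to this basis is $\Spec C$.
\end{proof}

\section{Computational aspects}
\label{s:comp}

The proof specifies which charts of $N(\cF_n')$ make up the image of $\iota_n$.
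We now translate this information into the language of ideals.

Let $X = \Spec R$, and let $F$ be a module of rank $r \ge 1$ with generators
$f_1,\dots,f_s$. Choose a linear map $F \to R^r$ which becomes an isomorphism over
$K$, and let $M$ be the $r \times s$ matrix whose columns are the images of the
$f_j$. The maximal minors $\delta_I$ of $M$ are the Pl\"ucker coordinates of
$\eta$. Hence $N(F)$ is the blow-up of the ideal $\fa_0$ that they generate, and
$U_I$ is the locus where $\delta_I$ generates the pull-back of $\fa_0$.

The induced map $F_n' \to (R_n'[t]/(t^{n+1}))^r$ becomes an isomorphism over $L$.
With respect to the generators $f_j \otimes t^{n-l}$ and the analogous basis of
the target, its matrix $M_n$ is block triangular: the block in position $(m,l)$ is
$D_{l-m}(M)$ for $m \le l$, and zero otherwise. So $N(F_n')$ is the blow-up of the
ideal $\fa_n \subset R_n'$ of maximal minors of $M_n$, as was found in
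\cite[Section~3]{dFD19}. We regard $R$ as a subring of $R_n'$ through $D_0$.

\begin{proposition}
\label{p:image}
A point $p \in N(F_n')$, with local ring $\cO_p$, belongs to the image of
$\iota_n$ if and only if $\fa_n \cO_p = \fa_0^{n+1} \cO_p$.
\end{proposition}

\begin{proof}
The image is the union of the sets $V_I = \iota_n(J_n'(U_I))$ with $\delta_I \ne
0$, and we have seen that $V_I$ is the chart attached to the columns of $M_n$
indexed by $I \times \{0,\dots,n\}$. The corresponding minor is $\delta_I^{n+1}$.
Therefore $p \in V_I$ if and only if $\fa_n \cO_p = \delta_I^{n+1}\cO_p$.

If $p \in V_I$, then also $\fa_0 \cO_p = \delta_I \cO_p$, because $V_I \to X$
factors through $U_I$. This gives the stated equality. Conversely, if the equality
holds, then $\fa_0^{n+1}\cO_p$ is invertible, and hence so is $\fa_0\cO_p$. As
$\cO_p$ is local, $\fa_0\cO_p$ is generated by one of the $\delta_I$, and then $p
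\in V_I$.
\end{proof}

\begin{example}
As in \cite[Section~3]{dFD19}, take $F = (x,y) \subset k[x,y]$, so that $N(F)$ is
the blow-up of the plane at the origin. Let $n = 1$, and write $x_1 = D_1(x)$, $y_1
= D_1(y)$ and $w = xy_1 - yx_1$. Then $\fa_1 = (x^2,xy,y^2,w)$. Since $D_1(y/x) =
w/x^2$, the chart of $N(F_1')$ on which $x^2$ generates $\fa_1$ has coordinate ring
\[
k[x,\,y,\,x_1,\,y_1,\,y/x,\,w/x^2] = k[x,\,y/x,\,D_1(x),\,D_1(y/x)].
\]
This is the ring of the first jet scheme of $\Spec k[x,y/x]$. The chart of $y^2$ is
symmetric.

By Proposition~\ref{p:image}, the points outside the image of $\iota_1$ lie in the
chart of $w$, where they are the common zeros of $u = x^2/w$, $v = xy/w$ and $z =
y^2/w$. The identities $x = uy_1 - vx_1$ and $y = vy_1 - zx_1$ show that this
four-dimensional chart is
\[
\Spec k[x_1,y_1,u,v,z]/(uz - v^2).
\]
Thus $N(F_1')$ is obtained from $J_1(N(F))$ by adding an affine plane, which is
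exactly its singular locus.
\end{example}

\end{document}
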